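# Stochastic retracts of bifinite domains: universal domains for the probabilistic powerdomain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb B$ be the universal countably based bifinite domain and let $\mathbb U=\mathcal V(\mathbb B)$ be its probabilistic powerdomain. We prove that $[\mathbb U\to\mathbb U]$ and $\mathcal V(\mathbb U)$ are retracts of $\mathbb U$, and we characterize all retracts of $\mathbb U$. They form a Cartesian closed category that is closed under probabilistic powerdomains and solutions of recursive domain equations. The corresponding statement is false for Scott's $\mathcal P\omega$ and Plotkin's $\mathbb T^\omega$. We also construct a larger universal domain whose retracts, in addition, include all countably based bifinite domains and are closed under all countable bilimits. The main tool is a representation theorem: every countably based finite-valuation approximable domain is a retract of $\mathbb B$ once the section is allowed to be random. Using Enflo's solution of the approximation problem, we show that this representation fails for some FS-domains.

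## 1. Introduction

### 1.1. Domain theory and universal domains

Scott's theory of data types is organized around a single domain [24]. The lattice $\mathcal P\omega$ is *reflexive*: its function space is one of its retracts. It is also *universal* for the countably based continuous lattices: it belongs to this class, and every member of the class is a retract of it. Types can therefore be treated as retractions of one model of the untyped $\lambda$-calculus, and recursive types as fixed points.

Plotkin proved the analogous results for $\mathbb T^\omega$, where $\mathbb T=\{\bot,\mathrm{tt},\mathrm{ff}\}$ is the flat domain of truth values [23]. Nondeterminism requires the larger class of bifinite domains, for which Gunter constructed a universal domain $\mathbb B$ [11]. This paper carries out the same programme for probabilistic choice.

### 1.2. Probabilistic powerdomains and related work

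The probabilistic powerdomain $\mathcal V$ of Jones and Plotkin [13, 14] preserves continuity of dcpos. Its compatibility with function spaces is the Jung–Tix problem [17], which was solved only recently. Chen, Kou and Lyu [4] introduced the category $\omega\mathbf{FVA}$ of finite-valuation approximable domains and proved that it is Cartesian closed and closed under $\mathcal V$. Xi, Shen and Zhao [25] then proved that $\mathcal V$ preserves all pointed FS-domains.

These are closure theorems, and they give no representation of the domains involved. The classical representation is unavailable, since FS-domains need not be retracts of bifinite domains [1, 5]. By solving a recursive equation one can produce some domain that has its own function space and powerdomain as retracts, but this does not identify its other retracts. The authors of [4] ask for characterizations of $\omega\mathbf{FVA}$ and for its precise relation to the established classes of domains.

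### 1.3. Main results and proof roadmap

We prove four results.

**A. The domain $\mathbb U=\mathcal V(\mathbb B)$ is reflexive and universal** (Theorems 4.2 and 4.4). Its retracts are exactly the domains $D\in\omega\mathbf{FVA}$ whose Dirac map $D\to\mathcal V(D)$ has a continuous left inverse. They form a Cartesian closed category that is closed under $\mathcal V$ and recursive domain equations. Thus arbitrarily nested function spaces and probabilistic powerdomains are all represented by distributions on one algebraic domain. Every solution of the Jung–Tix problem that contains $\mathbb T$ and is closed under retracts and bilimits contains this category (Theorem 4.7).

**B. There is a universal domain compatible with all countable bilimits** (Theorem 5.4). Its retracts include $\mathbb B$ and all of $\omega\mathbf{FVA}$. They are closed under products, function spaces, bilimits, $\mathcal V$, and the three nondeterministic powerdomains.

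**C. The domains of Scott and Plotkin cannot replace $\mathbb B$** (Theorem 6.1 and Corollary 6.2). Neither $\mathcal V(\mathcal P\omega)$ nor $\mathcal V(\mathbb T^\omega)$ is reflexive, although $\mathcal V(P)$ is a retract of $\mathcal V(\mathbb T^\omega)$ for every finite pointed poset $P$.

**D. The representation does not extend to all FS-domains** (Theorem 6.3). There is a countably based FS-domain $D$ with $\mathcal V(D)\notin\omega\mathbf{FVA}$.

Section 3 contains the main construction. We round a point at infinitely many scales, independently, using the monotone random rounding of [4]. The possible outcomes form a bifinite domain, from which the point is recovered exactly. Section 4 derives A from this, and Section 5 proves B. Section 6 proves C using expander graphs, and D using a Banach space without the approximation property.

Several ideas come from elsewhere.

- Random sections are an ordered analogue of Milutin's averaging operators [20], and a probabilistic analogue of Goubault-Larrecq's quasi-retractions [10].
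- Recording successive finite approximations is a classical way to obtain retracts of bifinite domains; see [15].
- Result B is modelled on Pełczyński's universal space for the bounded approximation property [21, 22].
- The use of expanders against embeddings into Hilbert space goes back to [19].
- The last step in the proof of D is the averaging argument of Godefroy and Kalton [8], applied to a compact convex set as by Godefroy and Ozawa [9].

## 2. Preliminaries

### 2.1. Domain-theoretic background

We follow [2]. Dcpos are pointed, except for the finite posets of labels denoted by $L$ and $L_n$. Maps between dcpos are Scott-continuous, but need not preserve $\bot$. A *domain* is a continuous dcpo, and a *bc-domain* is a bounded complete domain. We write $D\lhd E$ if $D$ is a retract of $E$. A *bilimit* is the limit of a sequence of embedding–projection pairs.

A map $f:D\to D$ is *finitely separated* if there is a finite set $M$, called a separator, such that every interval $[f(x),x]$ meets $M$. An *FS-domain* is a dcpo whose identity is a directed supremum of finitely separated maps.

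The countably based FS-domains form a Cartesian closed category $\omega\mathbf{FS}$ of domains [2, 16]. In particular, the function spaces between them are countably based domains, so their way-below relation $\ll$ has the interpolation property. For $D\in\omega\mathbf{FS}$, every $f\ll\mathrm{id}_D$ is finitely separated.

A *bifinite domain* will always be countably based. That is, its identity is the supremum of an increasing sequence of idempotent maps with finite image. By [11], there is a bifinite domain $\mathbb B$ of which every bifinite domain is a retract. The retracts of $\mathbb B$ form the class $\omega\mathbf{RB}$.

### 2.2. Continuous valuations

We write $\mathcal V(D)$ for the dcpo of continuous valuations of total mass one on $D$, ordered pointwise on Scott-open sets. The subprobabilistic powerdomain is $\mathcal V_{\le1}(D)\cong\mathcal V(D_\bot)$. The extended powerdomain $\mathcal V_{\rm ext}(D)$ has no bound on the total mass.

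We use the following facts from [13]. The functor $\mathcal V$ is locally continuous and preserves countably based domains. It is a monad with unit $\eta(x)=\delta_x$. The Kleisli extension $k^\dagger:\mathcal V(D)\to\mathcal V(E)$ of $k:D\to\mathcal V(E)$ satisfies
$$k^\dagger\eta=k,\qquad \eta^\dagger=\mathrm{id},\qquad (\mathcal V(f)k)^\dagger=\mathcal V(f)k^\dagger .$$
By the splitting lemma, two finitely supported probability valuations on a domain satisfy $\mu\le\nu$ if and only if they are the laws of random variables $X\le Y$.

### 2.3. Factorization approximation

For a class $\mathbf C$ of dcpos, let $\mathcal F(\mathbf C)$ consist of those $D$ whose identity is the supremum of an increasing sequence of maps
$$D\xrightarrow{p_n}C_n\xrightarrow{e_n}D,\qquad C_n\in\mathbf C.$$
The class $\omega\mathbf{FVA}$ is $\mathcal F(\mathbf C)$ for $\mathbf C=\{\mathcal V(P):P\text{ a finite pointed poset}\}$.

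**Theorem 2.1** (Chen–Kou–Lyu [4]).

1. *Let $\varnothing\ne\mathbf C\subseteq\omega\mathbf{FS}$. Then $\mathbf C\subseteq\mathcal F(\mathbf C)=\mathcal F(\mathcal F(\mathbf C))\subseteq\omega\mathbf{FS}$, and $\mathcal F(\mathbf C)$ is closed under retracts. If it contains the binary products and function spaces of members of $\mathbf C$, it is closed under these operations.*
2. *The class $\omega\mathbf{FVA}$ contains the countably based bc-domains. It is closed under finite products, function spaces, $\mathcal V$, $\mathcal V_{\le1}$ and $\mathcal V_{\rm ext}$.*
3. *Let $P$ be a finite pointed poset and $K=\mathcal V(P)$. There are maps $\Phi_t:K\to K$, increasing to $\mathrm{id}_K$ as $t\downarrow0$, with the following property. For each $t>0$ there are a finite poset $L$ and maps $k:K\to\mathcal V(L)$ and $y:L\to K$ such that $\Phi_t(x)\le y(\ell)\le x$ whenever $\ell\in\operatorname{supp}k(x)$.*

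In [4], part (1) is Propositions 4.5–4.7, and part (2) is Theorem 5.22, Proposition 6.2 and Theorem B.3. Part (3) combines the proof of Theorem 3.14 with Proposition 5.8 and Lemma 5.9. Note that (1) makes $\mathcal F(\mathbf C)$ closed under bilimits.

**Theorem 2.2** (Xi–Shen–Zhao [25, Theorem 1.1]). *If $D$ is a pointed FS-domain, then $\mathcal V(D)$ is an FS-domain.*

Theorem 2.2 is used only in Theorem 5.4 and Remark 6.4.

## 3. Stochastic retracts of bifinite domains

### 3.1. Random sections and roundings

**Definition 3.1.** A dcpo $D$ is a *stochastic retract* of $B$ if there are maps $\rho:B\to D$ and $s:D\to\mathcal V(B)$ with
$$\mathcal V(\rho)\circ s=\eta_D .$$

Thus $s(x)$ is a random code that $\rho$ decodes to $x$ with probability one. The Kleisli laws give $\mathcal V(\rho)s^\dagger=\mathrm{id}$, and hence
$$\mathcal V(D)\lhd\mathcal V(B).\tag{1}$$

**Definition 3.2.** Let $f,g:D\to D$. A *rounding between $f$ and $g$* consists of a finite poset $L$ and maps $k:D\to\mathcal V(L)$ and $y:L\to D$ such that
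$$f(x)\le y(\ell)\le g(x)\qquad(x\in D,\ \ell\in\operatorname{supp}k(x)).$$

**Lemma 3.3.** *Let $D\in\omega\mathbf{FVA}$ and $f\ll\mathrm{id}_D$. There is a rounding between $f$ and some $g\ll\mathrm{id}_D$.*

*Proof.* The composites $gf'$ with $g,f'\ll\mathrm{id}_D$ form a directed set with supremum $\mathrm{id}_D$. Choose $g$ and $f'$ with $f\le gf'$.

Write $\mathrm{id}_D=\sup_n e_np_n$, where $e_np_n$ factors through $\mathcal V(P_n)$. By interpolation, $f'\ll e_np_n$ for some $n$. Since $e_np_n=\sup_t e_n\Phi_tp_n$, there is $t>0$ with $f'\le e_n\Phi_tp_n$.

Take $(L,k,y)$ from Theorem 2.1(3) for this $t$. If $\ell\in\operatorname{supp}k(p_n(x))$, then $f'(x)\le e_ny(\ell)\le x$. Hence $(L,\,kp_n,\,ge_ny)$ is a rounding between $f$ and $g$. ∎

### 3.2. The representation theorem

Because $g$ is again way below the identity, the lemma can be iterated. Every outcome of one rounding then lies below every outcome of the next. This allows us to perform all the roundings independently.

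**Theorem 3.4.** *Every $D\in\omega\mathbf{FVA}$ is a stochastic retract of $\mathbb B$.*

*Proof.* Fix an increasing sequence $c_n\ll\mathrm{id}_D$ with supremum $\mathrm{id}_D$, and put $f_1=c_1$. Given $f_n\ll\mathrm{id}_D$, Lemma 3.3 provides a rounding $(L_n,k_n,y_n)$ between $f_n$ and some $g\ll\mathrm{id}_D$. Choose $f_{n+1}\ll\mathrm{id}_D$ above $g$ and $c_{n+1}$. Then $(f_n)$ increases to $\mathrm{id}_D$, and
$$f_n(x)\le y_n(\ell)\le f_{n+1}(x)\qquad(\ell\in\operatorname{supp}k_n(x)).\tag{2}$$

*The domain of codes.* Let $B$ be the set of finite or infinite sequences $\sigma=(\sigma_1,\sigma_2,\dots)$ with $\sigma_n\in L_n$ and
$$y_1(\sigma_1)\le y_2(\sigma_2)\le\cdots.\tag{3}$$
Put $\sigma\le\tau$ if $\tau$ is at least as long as $\sigma$ and $\sigma_n\le\tau_n$ wherever $\sigma_n$ is defined. The empty sequence is the least element.

Along a directed subset of $B$, each entry that is ever defined is eventually constant, because $L_n$ is finite. The eventual values satisfy (3) and form the supremum. Truncation to length at most $n$ is therefore a Scott-continuous idempotent map $\pi_n$ with finite image. These maps increase to $\mathrm{id}_B$, so $B$ is bifinite.

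*The decoder.* Put $\rho(\sigma)=\sup_n y_n(\sigma_n)$, with value $\bot$ on the empty sequence. This function is monotone. Each $\rho\pi_n$ is Scott-continuous, since $\pi_n$ has finite image. Hence $\rho=\sup_n\rho\pi_n$ is Scott-continuous.

*The random section.* Let
$$s_n(x)=k_1(x)\otimes\dots\otimes k_n(x).$$
By (2), every sequence in the support of this product distribution satisfies (3). Thus $s_n(x)\in\mathcal V(B)$.

Let $O\subseteq B$ be Scott open. Let $O'$ be the upper set of $L_1\times\dots\times L_n$ generated by the members of $O$ of length $n$. A member of $B$ of length $n$ lies in $O'$ exactly when it lies in $O$. So $s_n(x)(O)$ is the product mass of $O'$.

When all factors but one are fixed, this mass is the integral of a nonnegative monotone function against the remaining factor. It is therefore Scott-continuous in each factor, and hence jointly. Thus $s_n$ is Scott-continuous.

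We have $s_n=\mathcal V(\pi_n)s_{n+1}\le s_{n+1}$. Put $s=\sup_ns_n$. Since $\mathcal V(\rho)s_n=\mathcal V(y_n)k_n$, (2) gives
$$\delta_{f_n(x)}\le\mathcal V(\rho)(s_n(x))\le\delta_x .$$
Taking suprema yields $\mathcal V(\rho)s=\eta_D$.

Finally, choose $i:B\to\mathbb B$ and $r:\mathbb B\to B$ with $ri=\mathrm{id}_B$, and replace $(\rho,s)$ by $(\rho r,\mathcal V(i)s)$. ∎

## 4. $\mathcal V(\mathbb B)$ as a universal domain

Put $\mathbb U=\mathcal V(\mathbb B)$, and let $\mathbf{RVB}$ be the full category of retracts of $\mathbb U$.

### 4.1. Characterization of the retracts

**Definition 4.1.** A dcpo $D$ is *barycentric* if there is a map $b:\mathcal V(D)\to D$ with $b\eta_D=\mathrm{id}_D$. We call $b$ a *barycentre map*. No associativity law is required.

**Theorem 4.2.** *A dcpo is a retract of $\mathbb U$ if and only if it is barycentric and belongs to $\omega\mathbf{FVA}$.*

*Proof.* By local continuity, $\mathbb U$ is a bilimit of powerdomains of finite pointed posets. So $\mathbb U$ and its retracts belong to $\omega\mathbf{FVA}$. If $i:D\to\mathbb U$ and $r:\mathbb U\to D$ satisfy $ri=\mathrm{id}_D$, then $ri^\dagger$ is a barycentre map.

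Conversely, let $D\in\omega\mathbf{FVA}$ be barycentric. Then $D\lhd\mathcal V(D)$, and $\mathcal V(D)\lhd\mathbb U$ by Theorem 3.4 and (1). ∎

**Corollary 4.3.** *A dcpo $D$ belongs to $\omega\mathbf{FVA}$ if and only if both of the following hold:*

1. *$D$ is a stochastic retract of a bifinite domain;*
2. *there are maps $b_n:\mathcal V(D)\to D$ such that $(b_n\eta_D)$ increases to $\mathrm{id}_D$.*

*Proof.* For necessity, use Theorem 3.4 and put $b_n=e_np_n^\dagger$. For sufficiency, the first condition gives $\mathcal V(D)\lhd\mathbb U$. The second then gives $D\in\mathcal F(\omega\mathbf{FVA})=\omega\mathbf{FVA}$. ∎

### 4.2. Cartesian closedness and recursive domain equations

**Theorem 4.4.** *The category $\mathbf{RVB}$ has the following properties.*

1. *It contains every countably based bc-domain.*
2. *It contains $\mathcal V(X)$ for every $X\in\omega\mathbf{FVA}\cup\omega\mathbf{RB}$.*
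3. *It is closed under finite products, function spaces, liftings, separated sums, $\mathcal V$, $\mathcal V_{\le1}$ and $\mathcal V_{\rm ext}$.*

*In particular, $\mathbf{RVB}$ is Cartesian closed, and*
$$\mathbb U\times\mathbb U\lhd\mathbb U,\qquad[\mathbb U\to\mathbb U]\lhd\mathbb U,\qquad\mathcal V(\mathbb U)\lhd\mathbb U .$$

*Proof.* (1) Let $y_1,y_2,\dots$ be a basis of a bc-domain, and let $O_n=\{x:y_n\ll x\}$. Put
$$b(\mu)=\sup\{y_n:\mu(O_n)>1-2^{-n}\}.$$
Any finitely many of the selected sets $O_n$ have an intersection of positive mass. The corresponding $y_n$ are therefore bounded, so the supremum exists. The selection conditions are Scott open in $\mu$, so $b$ is Scott-continuous. Also $b(\delta_x)=x$. Now apply Theorems 2.1(2) and 4.2.

(2) For $\omega\mathbf{FVA}$, use Theorem 3.4 and formula (1). For $\omega\mathbf{RB}$, use functoriality.

(3) Let $D,E\in\mathbf{RVB}$, with barycentre maps $b_D$ and $b_E$. The dcpos $D\times E$, $[D\to E]$ and $\mathcal V_{\rm ext}(D)$ belong to $\omega\mathbf{FVA}$, so it suffices to give them barycentre maps.

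On $D\times E$, apply $b_D$ and $b_E$ to the two marginals. On $\mathcal V_{\rm ext}(D)$, restrict the multiplication of the extended valuation monad. On $[D\to E]$, put
$$b(\nu)(x)=b_E\bigl(\mathcal V(\mathrm{ev}_x)(\nu)\bigr),\qquad\text{where }\mathrm{ev}_x(f)=f(x).$$
This is Scott-continuous in $\nu$ and $x$ by local continuity of $\mathcal V$, and $b(\delta_f)=f$.

The lifting $D_\bot$ is a retract of $\mathbb T\times D$, and the separated sum is a retract of $\mathbb T\times D\times E$. Closure under $\mathcal V$ follows from (2), and $\mathcal V_{\le1}(D)\cong\mathcal V(D_\bot)$. ∎

Recursive types are handled by a version of Scott's calculus of retractions [24]. Let $F(X,Y)$ be a locally continuous functor on pointed dcpos and strict maps, contravariant in $X$ and covariant in $Y$. The *canonical solution* of $D\cong F(D,D)$ is the bilimit of the sequence $D_0=\{\bot\}$, $D_{n+1}=F(D_n,D_n)$. Its embeddings and projections satisfy $e_{n+1}=F(p_n,e_n)$ and $p_{n+1}=F(e_n,p_n)$; see [2].

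**Proposition 4.5.** *If $F(\mathbb U,\mathbb U)\lhd\mathbb U$, then the canonical solution belongs to $\mathbf{RVB}$. This applies to every $F$ built from constants in $\mathbf{RVB}$ and the constructions of Theorem 4.4(3).*

*Proof.* Choose $j:F(\mathbb U,\mathbb U)\to\mathbb U$ and $q$ with $qj=\mathrm{id}$. Then $q$ is strict, and we may make $j$ strict by redefining it at $\bot$. Let $i_0:D_0\to\mathbb U$ and $r_0:\mathbb U\to D_0$ be the constant maps with value $\bot$, and put
$$i_{n+1}=jF(r_n,i_n),\qquad r_{n+1}=F(i_n,r_n)q .$$
By induction, $r_ni_n=\mathrm{id}$. We also have $i_np_n\le i_{n+1}$ and $e_nr_n\le r_{n+1}$. These are trivial for $n=0$, and the inductive step is
$$i_{n+1}p_{n+1}=jF(e_nr_n,i_np_n)\le i_{n+2},\qquad e_{n+1}r_{n+1}=F(i_np_n,e_nr_n)q\le r_{n+2}.$$

Let $E_n:D_n\to D$ and $P_n:D\to D_n$ be the maps of the bilimit. The sequences $(i_nP_n)$ and $(E_nr_n)$ are increasing. Their suprema $i$ and $r$ satisfy $ri=\sup_nE_nP_n=\mathrm{id}_D$. ∎

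### 4.3. Covers of finite posets and minimality

A finite poset that is not bounded complete is not a retract of any power of $\mathbb T$. With a random section this obstruction disappears: we unfold the short cycles of the Hasse graph in a finite cover, and choose a sheet at random.

**Lemma 4.6.** *Every finite pointed poset $P$ is a stochastic retract of $\mathbb T^k$ for some finite $k$.*

*Proof.* Put $n=|P|$ and $P'=P\setminus\{\bot\}$. Free groups are residually finite. Hence there is a finite group $\Gamma$, with an element $g_e$ for each cover relation $e$ of $P'$, such that no nonempty reduced word of length at most $6n+1$ in the symbols $g_e^{\pm1}$ evaluates to $1$.

For each cover relation $e=(x\prec y)$ and each $g\in\Gamma$, draw an arrow $(x,g)\to(y,gg_e)$ in $P'\times\Gamma$. A vertex meets at most one arrow over each $e$. So a cycle of the underlying undirected graph spells a reduced word equal to $1$, and has length greater than $6n+1$. Order $P'\times\Gamma$ by reachability and adjoin $\bot$. Call the resulting poset $Q$.

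We claim that every pairwise bounded $A\subseteq Q$ has a join. We may assume that $A$ is nonempty and omits $\bot$. Fix $a\in A$. Directed paths have length less than $n$, so all the sets ${\uparrow}a'$ with $a'\in A$ lie in the ball of radius $3n$ about $a$. This ball induces a tree, and the sets ${\uparrow}a'$ are pairwise intersecting subtrees of it.

By the Helly property of trees, their intersection $I$ is a nonempty subtree. All arrows of the tree ${\uparrow}a$ point away from $a$. The vertex of $I$ nearest to $a$ is therefore the least element of $I$, which proves the claim.

Define $c:Q\to\mathbb T^{Q\times Q}$ by
$$c(z)_{x,y}=\begin{cases}\mathrm{tt}&\text{if }z\ge x,\\ \mathrm{ff}&\text{if }z\ge y\text{ and }\{x,y\}\text{ is unbounded},\\ \bot&\text{otherwise.}\end{cases}$$
This is an order embedding, and $\{z:c(z)\le w\}$ is pairwise bounded for every $w$. Taking its join defines a monotone left inverse of $c$. Thus $Q\lhd\mathbb T^{Q\times Q}$, as in [23].

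It remains to show that $P$ is a stochastic retract of $Q$. Let $\rho:Q\to P$ be the projection. Put $s(\bot)=\delta_\bot$, and let $s(x)$ be uniform on $\{x\}\times\Gamma$ for $x\in P'$. The arrows over a cover relation form a perfect matching, so $s$ is monotone. Clearly $\mathcal V(\rho)s=\eta_P$. ∎

**Theorem 4.7.** *Every class of dcpos that contains $\mathbb T$ and is closed under finite products, $\mathcal V$, retracts and bilimits contains $\mathbf{RVB}$. Moreover, $\omega\mathbf{FVA}=\mathcal F(\{\mathcal V(\mathbb T^k):k\ge1\})$.*

*Proof.* By Lemma 4.6 and (1), $\mathcal V(P)$ is a retract of some $\mathcal V(\mathbb T^k)$ for every finite pointed $P$. This gives the second assertion. It also gives the first, because $\mathbb U$ is a bilimit of such domains $\mathcal V(P)$. ∎

## 5. A universal domain compatible with all bilimits

### 5.1. A bilimit that is not barycentric

Proposition 4.5 concerns the bilimits generated by a functor. General bilimits can leave $\mathbf{RVB}$.

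**Proposition 5.1.** *Some bilimit of finite members of $\mathbf{RVB}$ is not barycentric. In particular, $\mathbf{RVB}\subsetneq\omega\mathbf{FVA}$.*

*Proof.* Take a token $a$, and tokens $c_{mi},d_{mi},u_{mi},v_{mi}$ for $m\ge2$ and $1\le i\le m$. Let $D$ consist of the sets $x$ of tokens, ordered by inclusion, that obey the following rules for all $m$ and $i$:

- $x$ contains both $c_{mi}$ and $d_{mi}$ if and only if it contains $u_{mi}$ or $v_{mi}$;
- $x$ does not contain both $a$ and $v_{mi}$;
- $x$ does not contain all of $u_{m1},\dots,u_{mm}$.

Deleting the tokens with $m>N$ projects $D$ onto a finite poset $D_N$, and $D$ is the bilimit of the $D_N$.

Let $\mu\in\mathcal V(D_N)$, write $\mu[z]$ for the probability that token $z$ is present, and put $\varepsilon=1/(4N)$. Form a set of tokens as follows. Select $a$ if $\mu[a]>1-\varepsilon$, select $u_{mi}$ if $\mu[u_{mi}]>1-1/m$, and select $v_{mi}$ if $\mu[v_{mi}]>\varepsilon$. Select $c_{mi}$ if $\mu[c_{mi}]>1-\varepsilon$ or one of $u_{mi},v_{mi}$ was selected, and treat $d_{mi}$ likewise.

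The second and third rules hold by the union bound. For the first, suppose that $c_{mi}$ and $d_{mi}$ are selected but $u_{mi}$ and $v_{mi}$ are not. Then the event described in that rule has probability greater than $1-2\varepsilon$ and at most $1-1/m+\varepsilon\le1-3\varepsilon$, which is impossible. The selection is Scott-continuous and sends $\delta_x$ to $x$. Hence $D_N\lhd\mathcal V(D_N)\lhd\mathbb U$.

Suppose that $D$ has a barycentre map $b$. By continuity, there is $m\ge2$ such that $a\in b(\alpha)$, where $\alpha=(1-\frac1m)\delta_{\{a\}}+\frac1m\delta_\varnothing$. We drop the index $m$ from the tokens. Put $X_i=\{c_i,d_i,u_i\}$ and $Y_i=\{c_i,d_i,v_i\}$, and define
$$\mu_i=(1-\tfrac1m)\delta_{X_i}+\tfrac1m\delta_{Y_i},\qquad \mu_i'=(1-\tfrac1m)\delta_{X_i\cup\{a\}}+\tfrac1m\delta_{Y_i}.$$

Since $\mu_i$ lies above $\delta_{\{c_i\}}$ and $\delta_{\{d_i\}}$, the set $b(\mu_i)$ contains $u_i$ or $v_i$. Since $\mu_i'$ lies above $\mu_i$ and $\alpha$, the second rule excludes $v_i$. So $u_i\in b(\mu_i)$.

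The uniform distribution on the $m$ elements $Y_j\cup\bigcup_{i\ne j}X_i$ of $D$ lies above every $\mu_i$. Its barycentre contains every $u_i$, contrary to the third rule. ∎

### 5.2. Construction of the universal domain

Let $G,G'\in\omega\mathbf{FS}$. A *path from $G$ to $G'$* is a Scott-continuous map $t\mapsto h_t$ from $[0,1]$ to $[G\to G']$ such that $h_0=\bot$ and $h_s\ll h_t$ for $s<t$.

Given $u\ll u'$ in $[G\to G']$, interpolation provides maps $g_d$, indexed by the dyadic numbers $d\in[0,1]$, with $g_0=u$, $g_1=u'$ and $g_d\ll g_{d'}$ for $d<d'$. Then $h_t=\sup_{d<t}g_d$ is a path, and
$$u\le h_t\le u'\qquad(t>0).\tag{4}$$
Applying this to the way-below pairs of a countable basis, we fix a countable set $\mathcal H(G,G')$ of paths that contains a path satisfying (4) for every pair $u\ll u'$.

Let $\mathbf G\subseteq\omega\mathbf{FS}$ be countable and nonempty. Form a directed graph with vertices $v=(n,G)$, where $n\ge0$ and $G\in\mathbf G$, and write $G_v=G$. For each $h\in\mathcal H(G,G')$ and each $n$, draw an edge $\epsilon:(n,G)\to(n+1,G')$ with label $h^\epsilon=h$. Define
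$$W(\mathbf G)=\Bigl\{(x,t)\in\prod_vG_v\times\prod_\epsilon[0,1]\ :\ h^\epsilon_{t_\epsilon}(x_v)\le x_{v'}\text{ for every edge }\epsilon:v\to v'\Bigr\}.$$
This set contains the least element of the product and is closed under directed suprema. The coordinate $t_\epsilon$ measures how strongly the edge constrains its endpoints. Lowering it creates the room needed for finite separation.

**Lemma 5.2.** *The dcpo $W(\mathbf G)$ belongs to $\omega\mathbf{FS}$.*

*Proof.* Let $\varphi_m(t)$ be the largest positive multiple of $2^{-m}$ that is less than $t-2^{-m}$, or $0$ if there is none. These maps on $[0,1]$ are Scott-continuous, have finite image, and increase to the identity.

Fix $m$ and a finite subgraph $\Gamma$. Choose $g_v\ll\mathrm{id}_{G_v}$ for its vertices so that
$$h^\epsilon_{j2^{-m}}\le g_{v'}\circ h^\epsilon_{(j+1)2^{-m}}\qquad(0\le j<2^m)$$
for every edge $\epsilon:v\to v'$ of $\Gamma$. All sufficiently large choices work, because $h_s\ll h_t=\sup_{g\ll\mathrm{id}}gh_t$ for $s<t$. It follows that $h^\epsilon_{\varphi_m(t)}\le g_{v'}h^\epsilon_t$ for all $t$.

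Let $q$ apply $g_v$ and $\varphi_m$ to the coordinates in $\Gamma$, and replace all other coordinates by their least values. Given $(x,t)\in W(\mathbf G)$, choose $z_v$ in a fixed finite separator of $g_v$ with $g_v(x_v)\le z_v\le x_v$. For each edge of $\Gamma$,
$$h^\epsilon_{\varphi_m(t_\epsilon)}(g_v(x_v))\le h^\epsilon_{\varphi_m(t_\epsilon)}(z_v)\le g_{v'}\bigl(h^\epsilon_{t_\epsilon}(x_v)\bigr)\le g_{v'}(x_{v'})\le z_{v'} .$$
An edge with parameter $0$ imposes no condition. Hence $q(x,t)$ belongs to $W(\mathbf G)$. So does the point with coordinates $z_v$ and $\varphi_m(t_\epsilon)$ on $\Gamma$ and least values elsewhere. There are finitely many points of the latter kind, and they form a separator for $q$.

The maps $q$ form a directed family with supremum the identity. Taking the $g_v$ from countable bases makes this family countable, and the union of its separators is then a countable basis. ∎

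**Lemma 5.3.** *Every $D\in\mathcal F(\mathbf G)$ is a retract of $W(\mathbf G)$.*

*Proof.* By Theorem 2.1(1), $D\in\omega\mathbf{FS}$. Fix an increasing sequence of factorizations $ep$ through members of $\mathbf G$, with supremum $\mathrm{id}_D$. Fix also an increasing sequence $f_n\ll\mathrm{id}_D$ with supremum $\mathrm{id}_D$ and $f_0=\bot$.

We select factorizations $D\xrightarrow{p_n}G_n\xrightarrow{e_n}D$ from the first sequence, maps $r_n\ll e_n$, and paths $h^n\in\mathcal H(G_n,G_{n+1})$ such that
$$f_n\le r_np_n\le\mathrm{id}_D,\qquad h^n_1p_n\le p_{n+1},\qquad r_n\le r_{n+1}h^n_t\quad(t>0).\tag{5}$$

Start with any factorization and $r_0=\bot$. Given stage $n$, interpolation lets us choose the next factorization so late that
$$r_n\ll e_{n+1}p_{n+1}e_n,\qquad f_{n+1}\ll e_{n+1}p_{n+1}.$$
By continuity of composition, there are $r_{n+1}\ll e_{n+1}$ and $u\ll p_{n+1}e_n$ with $r_n\le r_{n+1}u$ and $f_{n+1}\le r_{n+1}p_{n+1}$. Choose $h^n$ satisfying (4) with $u'=p_{n+1}e_n$. Then (5) holds.

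Let $v_n=(n,G_n)$, and let $\epsilon_n:v_n\to v_{n+1}$ be the edge labelled $h^n$. For $z\in D$, let $i(z)$ have coordinate $p_n(z)$ at $v_n$, coordinate $1$ at $\epsilon_n$, and least values elsewhere. By (5), this defines a map $i:D\to W(\mathbf G)$.

For $(x,t)\in W(\mathbf G)$, put $R_n(x,t)=r_l(x_{v_l})$, where $l\le n$ is the largest index such that $t_{\epsilon_0},\dots,t_{\epsilon_{l-1}}$ are all positive. By (5) and the edge conditions,
$$r_0(x_{v_0})\le\dots\le r_l(x_{v_l}).$$
Hence $R_n$ is monotone and $R_n\le R_{n+1}$. The conditions $t_\epsilon>0$ are Scott open, so $R_n$ is Scott-continuous. Finally, $(\sup_nR_n)\,i=\sup_nr_np_n=\mathrm{id}_D$. ∎

**Theorem 5.4.** *There is a countably based FS-domain $\mathbb W$ whose class of retracts contains $\omega\mathbf{RB}\cup\omega\mathbf{FVA}$ and is closed under finite products, function spaces, $\mathcal V$ and all bilimits.*

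*One may require in addition that this class contain any given countable subset of $\omega\mathbf{FS}$, and be closed under any given countable family of locally continuous endofunctors of $\omega\mathbf{FS}$.*

*Proof.* By Theorem 2.2, we may add $\mathcal V$ to the given functors. Start with $\mathbb B$, $\mathbb U$ and the given domains. Close this set under binary products, function spaces, the functors, and the operation $\mathbf G'\mapsto W(\mathbf G')$ on nonempty finite subsets. By Lemma 5.2, the result is a countable set $\mathbf G\subseteq\omega\mathbf{FS}$. Put $\mathbb W=W(\mathbf G)$.

For finite $\mathbf G'\subseteq\mathbf G$, restriction of coordinates and extension by least values give maps $\mathbb W\to W(\mathbf G')\to\mathbb W$. As $\mathbf G'$ increases to $\mathbf G$, their composites increase to the identity. Thus $\mathbb W\in\mathcal F(\mathbf G)$. By Lemma 5.3 and Theorem 2.1(1), the retracts of $\mathbb W$ are exactly the members of $\mathcal F(\mathbf G)$.

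By Theorem 2.1(1), this class is closed under products, function spaces and bilimits. It contains the retracts of $\mathbb B$ and of $\mathbb U$. In particular it contains $\mathcal V(P)$ for every finite pointed $P$, and hence all of $\omega\mathbf{FVA}$.

Let $T$ be one of the functors, and let $\mathrm{id}_D=\sup_ne_np_n$ with factorizations through $G_n\in\mathbf G$. Then $\mathrm{id}_{T(D)}=\sup_nT(e_n)T(p_n)$, with factorizations through $T(G_n)\in\mathbf G$. So $T(D)\in\mathcal F(\mathbf G)$. ∎

**Remark 5.5.** The Hoare, Smyth and Plotkin powerdomains may be included among the functors. Indeed, if $M$ is a separator for $f$, then the nonempty subsets of $M$ separate the induced map on finitely generated elements. Every element is a directed supremum of finitely generated ones, and one subset of $M$ works for cofinally many of them. That subset also works for the supremum.

## 6. Comparison with bc-domains and FS-domains

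### 6.1. Powerdomains of bc-domains are not universal

In view of Lemma 4.6, one might expect $\mathcal V(\mathbb T^\omega)$ to serve as well as $\mathbb U$. We show that a first-order function space already prevents this.

Let $\Diamond=\{\bot,p,q,\top\}$ be the four-element Boolean lattice, and let $\mathbb N_\bot$ be the flat domain on the positive integers. Put
$$\Delta=[\mathbb N_\bot\to\mathcal V(\Diamond)].$$
Its elements are the families $z=(z_\bot,z_1,z_2,\dots)$ with $z_\bot\le z_j$ for all $j$. By Theorem 4.4, $\Delta\lhd\mathbb U$.

We use the existence of expanders in the following form [12]. There are constants $d$ and $C$, and arbitrarily large connected $d$-regular graphs, such that every function $g$ from the vertices to a Euclidean space satisfies
$$\operatorname*{avg}_{u,v}\|g(u)-g(v)\|^2\le C\operatorname*{avg}_{u\sim v}\|g(u)-g(v)\|^2.\tag{6}$$
The first average is over all ordered pairs of vertices, and the second is over adjacent ones.

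**Theorem 6.1.** *There is no bc-domain $S$ with $\Delta\lhd\mathcal V(S)$.*

*Proof.* Suppose that $i:\Delta\to\mathcal V(S)$ and $r:\mathcal V(S)\to\Delta$ satisfy $ri=\mathrm{id}$. Since $S$ is a retract of its ideal completion, we may assume that $S$ is algebraic. Its identity is then the directed supremum of the projections onto finite sets of compact elements that contain $\bot$ and are closed under existing joins.

*A family of upper bounds.* The order on $\mathcal V(\Diamond)$ is coordinatewise in the masses of the four sets ${\uparrow}p$, ${\uparrow}q$, $\{\top\}$ and $\{p,q,\top\}$. These masses satisfy
$$\mu({\uparrow}p)+\mu({\uparrow}q)=\mu(\{\top\})+\mu(\{p,q,\top\}).\tag{7}$$
For $\frac18\le t\le\frac38$ and $0\le\tau\le\frac18$, the following coordinates define elements of $\mathcal V(\Diamond)$:
$$\alpha_\tau=(\tfrac12-2\tau,\,0,\,0,\,\tfrac12-2\tau),\qquad\beta=(0,\,\tfrac12,\,0,\,\tfrac12),$$
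$$w(t,\tau)=(\tfrac12-2\tau,\ \tfrac12,\ t-\tau,\ 1-t-\tau).$$
Note that $w(t,\tau)$ lies above both $\alpha_\tau$ and $\beta$.

Let $A_\tau\in\Delta$ be constant with value $\alpha_\tau$. Let $B_k\in\Delta$ have entry $\beta$ at $1,\dots,k$ and $\delta_\bot$ elsewhere. For $t\in[\frac18,\frac38]^k$, let $x(t,\tau)\in\Delta$ have entry $w(t_j,\tau)$ at each $j\in\{1,\dots,k\}$ and $\alpha_\tau$ elsewhere. Then $x(t,\tau)$ lies above $A_\tau$ and $B_k$, and
$$x(t',\tau')\le x(t,\tau)\quad\text{whenever}\quad\tau'\ge\tau+\|t-t'\|_\infty.\tag{8}$$

*Constants independent of $k$.* The set
$$\mathcal O=\{\mu\in\mathcal V(S):r(\mu)_\bot({\uparrow}p)>\tfrac7{16}\}$$
is Scott open and contains $i(A_0)$. By continuity, there are a projection $\pi_0$ as above with image $S_0$, and numbers $0<\tau_0\le\frac18$ and $0<\theta<1$, such that
$$(1-\theta)\nu+\theta\delta_\bot\in\mathcal O,\qquad\text{where }\nu=\mathcal V(\pi_0)(i(A_{\tau_0})).$$
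Let $\varepsilon$ be $\theta$ times the least nonzero atomic mass of $\nu$. Then, for $\mu\in\mathcal V(S)$,
$$\mu(O)\ge\nu(O)-\varepsilon\ \text{ for all open }O\subseteq S\quad\Longrightarrow\quad\mu\in\mathcal O.\tag{9}$$
Put $c=\varepsilon/\sqrt{|S_0|}$.

*Convex sets in a Euclidean ball.* Fix $k$. Choose a projection $\pi_1\ge\pi_0$ with finite image such that $\lambda=\mathcal V(\pi_1)(i(B_k))$ satisfies $r(\lambda)_j({\uparrow}q)>\frac7{16}$ for $1\le j\le k$. Write $\lambda=\sum_s\lambda_s\delta_s$ with all $\lambda_s>0$.

A *plan* is a nonnegative matrix $h=(h_{sy})$, indexed by $s\in\operatorname{supp}\lambda$ and $y\in S_0$, whose rows sum to $1$ and which has $h_{sy}=0$ unless $s\vee y$ exists. Put
$$J(h)=\sum_{s,y}\lambda_sh_{sy}\,\delta_{s\vee y},\qquad M(h)=\sum_{s,y}\lambda_sh_{sy}\,\delta_y,\qquad\|h\|^2=\sum_{s,y}\lambda_sh_{sy}^2 .$$
The last formula defines a Euclidean norm on matrices. Every plan satisfies $J(h)\ge\lambda$, $J(h)\ge M(h)$ and $\|h\|\le1$.

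For $0\le\tau\le\tau_0$, define the compact convex set
$$H(t,\tau)=\{h\text{ a plan}:\ J(h)\le i(x(t,\tau))\text{ and }M(h)\ge\nu\}.$$

This set is nonempty. Indeed, $\lambda\le\mathcal V(\pi_1)(i(x(t,\tau)))$, so these two valuations are the laws of random variables $X\le Y$. Put $h_{sy}=\Pr(\pi_0(Y)=y\mid X=s)$. The join $X\vee\pi_0(Y)$ exists and lies below $Y$, so $h$ is a plan with $J(h)\le i(x(t,\tau))$. Also $M(h)=\mathcal V(\pi_0)(i(x(t,\tau)))\ge\nu$.

By (8),
$$H(t',\tau')\subseteq H(t,\tau)\quad\text{whenever}\quad\tau'\ge\tau+\|t-t'\|_\infty.\tag{10}$$

*Separation.* We claim that
$$h\in H(t,0),\quad h'\in H(t',0),\quad\|h-h'\|\le c\quad\Longrightarrow\quad\|t-t'\|_\infty<\tfrac18.\tag{11}$$
Define a plan $g$ by $g_{sy}=\min(h_{sy},h'_{sy})$ for $y\ne\bot$, placing the rest of each row at $y=\bot$. Then $J(g)$ lies below $J(h)$ and $J(h')$. Hence $z=r(J(g))$ lies below $x(t,0)$ and $x(t',0)$.

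By the Cauchy–Schwarz inequality, the mass moved in passing from $h$ to $g$ is at most $\sqrt{|S_0|}\,\|h-h'\|\le\varepsilon$. Since $J(g)\ge M(g)$, (9) gives $J(g)\in\mathcal O$. Together with $J(g)\ge\lambda$, this shows that $z_j({\uparrow}p)$ and $z_j({\uparrow}q)$ both exceed $\frac7{16}$ for $1\le j\le k$. Now (7) yields
$$\tfrac78<\min(t_j,t_j')+1-\max(t_j,t'_j)=1-|t_j-t_j'|,$$
which proves (11).

*The contradiction.* Fix an integer $m>8C/c^2$ and put $\sigma=\tau_0/m$. Choose a graph satisfying (6) that is so large that at least half of all pairs of vertices have $\sigma\operatorname{dist}(u,v)\ge\frac18$. This is possible because the degree is bounded. Let its vertices be $1,\dots,k$, use this $k$ in the construction above, and put
$$t(u)_j=\tfrac18+\min\{\tfrac14,\ \sigma\operatorname{dist}(u,j)\}.$$
Adjacent vertices satisfy $\|t(u)-t(v)\|_\infty\le\sigma$. At least half of all pairs satisfy $\|t(u)-t(v)\|_\infty\ge\frac18$.

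For $0\le n\le m$, let $h_n(u)$ be the point of least norm in $H(t(u),n\sigma)$. Put $N_n=\operatorname{avg}_u\|h_n(u)\|^2\in[0,1]$, and choose $n<m$ with $N_{n+1}-N_n\le1/m$.

If $u=v$ or $u\sim v$, then $h_{n+1}(u)\in H(t(v),n\sigma)$ by (10). The minimality of $h_n(v)$ in this convex set gives
$$\|h_{n+1}(u)-h_n(v)\|^2\le\|h_{n+1}(u)\|^2-\|h_n(v)\|^2 .$$
The graph is regular, so the right side has average $N_{n+1}-N_n$ both over $u=v$ and over $u\sim v$. Consequently
$$\operatorname*{avg}_{u\sim v}\|h_n(u)-h_n(v)\|^2\le4/m .$$

On the other hand, $h_n(u)\in H(t(u),0)$. By (11), at least half of all pairs satisfy $\|h_n(u)-h_n(v)\|>c$. Thus (6) gives $c^2/2\le4C/m$, contrary to the choice of $m$. ∎

**Corollary 6.2.** *If $S$ is a bc-domain with $\mathcal P\omega\lhd S$, then $\mathcal V(S)$ is not reflexive. This applies to $\mathcal P\omega$, to $\mathbb T^\omega$, and to every universal countably based bc-domain.*

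*Proof.* Let $N$ be $\mathbb N_\bot$ with a top adjoined. The countably based algebraic lattices $N$ and $\Diamond$ are retracts of $\mathcal P\omega$, and $N$ is barycentric. Hence $N$ and $\mathcal V(\Diamond)$ are retracts of $\mathcal V(S)$. Extending functions by the value $\delta_\top$ at the top of $N$ gives
$$\Delta\lhd[N\to\mathcal V(\Diamond)]\lhd[\mathcal V(S)\to\mathcal V(S)].$$
Now apply Theorem 6.1. ∎

### 6.2. FS-domains and the approximation property

By Theorem 3.4, every member of $\omega\mathbf{FVA}$ becomes a retract of a bifinite domain after randomization. We show that randomization does not close the whole gap between RB-domains and FS-domains.

**Theorem 6.3.** *There is $D\in\omega\mathbf{FS}$ with $\mathcal V(D)\notin\omega\mathbf{FVA}$. In particular, $D$ is not a stochastic retract of $\mathbb B$.*

*Proof.* By Enflo's theorem [7], there is a separable real Banach space $X$ on which no uniformly bounded sequence of finite-rank operators converges pointwise to the identity. Choose linearly independent vectors $x_1,x_2,\dots$ with dense span and $\sum_j\|x_j\|\le1$. The set
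$$K=\Bigl\{\sum_jt_jx_j:0\le t_j\le1\Bigr\}$$
is compact and convex.

Let $D$ be the poset $K\times[0,\infty)$ of formal balls, with a least element adjoined. The order is given by $(x,r)\le(y,s)$ if $\|x-y\|\le r-s$. By [18, Proposition 1], $D$ is an FS-domain. It is countably based, its directed suprema are limits of centres and radii, and its Scott-open sets are open in the product topology of $K\times[0,\infty)$; see [6].

Suppose that $\mathcal V(D)\in\omega\mathbf{FVA}$, and fix $0<\varepsilon\le\frac13$.

*A finite-dimensional approximation.* Put $v(x,r)=(1-r)^+x$ and $w(x,r)=2(1-r)^+$, and let both functions vanish at $\bot$. Then
$$z\le z'\quad\Longrightarrow\quad\|v(z')-v(z)\|\le w(z')-w(z).\tag{12}$$
This is clear for $z=\bot$. For $(x,r)\le(y,s)$, write
$$v(y,s)-v(x,r)=\bigl((1-s)^+-(1-r)^+\bigr)y+(1-r)^+(y-x).$$
Each of the two terms has norm at most $(1-s)^+-(1-r)^+$.

Condition (12) says that $w+\phi\circ v$ is monotone for every functional $\phi$ of norm at most one. These functions are also nonnegative and Scott-continuous. Valuations on $D$ extend to Borel measures [3], so we can define $\bar v(\mu)=\int v\,d\mu$ and $\bar w(\mu)=\int w\,d\mu$. The pair $(\bar v,\bar w)$ satisfies (12) on $\mathcal V(D)$, and $\bar w$ is Scott-continuous.

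For $f\ll\mathrm{id}_{\mathcal V(D)}$, the functions $z\mapsto\bar w(f(\delta_z))$ are lower semicontinuous on the compact space $K\times[0,1]$. They form a directed family whose supremum is the continuous function $w$. By compactness, one of them is at least $w-\varepsilon$ throughout $K\times[0,1]$.

Apply Lemma 3.3 to this $f$ to obtain a rounding $(L,k,y)$ on $\mathcal V(D)$. Put
$$\tilde v(z)=\sum_{\ell\in L}k(\delta_z)_\ell\,\bar v(y(\ell)),\qquad\tilde w(z)=\sum_{\ell\in L}k(\delta_z)_\ell\,\bar w(y(\ell)).$$
The range of $\tilde v$ lies in a finite-dimensional subspace $X_0$ of $X$. Since $k$ and $y$ are monotone, $(\tilde v,\tilde w)$ satisfies (12). Since $f(\delta_z)\le y(\ell)\le\delta_z$ on the support of $k(\delta_z)$,
$$\|v(z)-\tilde v(z)\|\le w(z)-\tilde w(z)\le\varepsilon\qquad(z\in K\times[0,1]).\tag{13}$$

*A Lipschitz approximation.* By (12), the function $r\mapsto\tilde v(x,r)$ has bounded variation. Define $F:K\to X_0$ by
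$$F(x)=\frac1\varepsilon\int_\varepsilon^{2\varepsilon}\tilde v(x,r)\,dr .$$
By (13), $\|F(x)-x\|\le3\varepsilon$.

Let $x,x'\in K$ with $d=\|x-x'\|\le\varepsilon$, and let $r\in[\varepsilon,2\varepsilon]$. Both $(x,r)$ and $(x',r)$ lie between $(x,r+d)$ and $(x,r-d)$. Hence
$$\|\tilde v(x,r)-\tilde v(x',r)\|\le2\bigl(\tilde w(x,r-d)-\tilde w(x,r+d)\bigr).$$
The function $\tilde w(x,\cdot)$ is decreasing, and (13) gives $\tilde w(x,0)-\tilde w(x,3\varepsilon)\le7\varepsilon$. Therefore
$$\|F(x)-F(x')\|\le\frac2\varepsilon\left(\int_{\varepsilon-d}^{\varepsilon+d}\tilde w(x,r)\,dr-\int_{2\varepsilon-d}^{2\varepsilon+d}\tilde w(x,r)\,dr\right)\le28d .$$
Since $K$ is convex, $F$ is $28$-Lipschitz on all of $K$.

*A linear approximation.* Put $G(t)=F(\sum_jt_jx_j)$, and give the infinite cube of parameters $t$ the product Lebesgue measure. Define a linear map $T$ on the span of the $x_j$ by
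$$Tx_j=\int\bigl(G(t)|_{t_j=1}-G(t)|_{t_j=0}\bigr)\,dt\in X_0 .$$
Then $\|Tx_j-x_j\|\le6\varepsilon$ for every $j$.

Fix $n$ and the coordinates $t_j$ with $j>n$. By Rademacher's theorem, $G$ is differentiable in $(t_1,\dots,t_n)$ almost everywhere. At such points,
$$\Bigl\|\sum_{j\le n}a_j\,\partial_jG\Bigr\|\le28\,\Bigl\|\sum_{j\le n}a_jx_j\Bigr\|\qquad(a_1,\dots,a_n\in\mathbb R).$$
Integrating first over $t_1,\dots,t_n$ and then over the other coordinates turns $\partial_jG$ into $Tx_j$. So $\|T\|\le28$, and $T$ extends to a finite-rank operator on $X$.

As $\varepsilon\to0$, these uniformly bounded operators converge to the identity on every $x_j$, and hence on all of $X$. This contradicts the choice of $X$. The last assertion of the theorem follows from (1). ∎

**Remark 6.4.** By Theorem 2.2, this $\mathcal V(D)$ is a countably based FS-domain. It is barycentric by the monad multiplication. So $\omega\mathbf{FVA}$ cannot be replaced by $\omega\mathbf{FS}$ in Theorem 4.2, and the first condition of Corollary 4.3 cannot be dropped even for FS-domains. Proposition 5.1 shows that the barycentre condition of Theorem 4.2 cannot be dropped either.

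## 7. Conclusion and further research directions

The probabilistic powerdomain of the universal bifinite domain is reflexive. Its retracts form a solution of the Jung–Tix problem that has a universal object and admits recursive types. The domain $\mathbb W$ adds all bifinite domains, the nondeterministic powerdomains and all countable bilimits. Section 6 gives two limits to the first construction: $\mathbb B$ cannot be replaced by a bounded complete domain, and random sections over $\mathbb B$ do not reach all FS-domains.

Three questions remain open here.

1. Every member of $\omega\mathbf{FVA}$ is a retract of $\mathbb W$. Does $\omega\mathbf{FVA}$ have a universal object of its own?
2. Is the class of FS-domains that are stochastic retracts of $\mathbb B$ closed under function spaces?
3. Can the retractions of Theorem 4.4 be chosen computable? This would give every type an effective presentation inherited from $\mathbb U$.
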